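\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\asc}{\operatorname{asc}}

\title[Alcoves, moves and hidden symmetry]{Alcoves, moves and hidden symmetry: Weyl group actions on regions of deformations of reflection arrangements}
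\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Most deformations of a Weyl arrangement are not stable under the Weyl group. We show that their regions nevertheless carry a representation of the Weyl group, as long as the set of offsets is transitive in the sense of Bernardi. For the truncated affine arrangements, which include the extended Linial arrangements, the group permutes the regions by a simple geometric rule. We describe this action in terms of finite tori and show that it determines the characteristic polynomial. We also define a statistic on labeled non-nesting partitions of all types whose generating function specializes to the region counts of the reflection, Linial, Shi, semiorder and Catalan arrangements. This answers a question of Deshpande and Menon. In type $A$, its equivariant version is Gessel's symmetric function of labeled binary trees. All proofs are case-free.
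\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a \emph{hyperplane arrangement}, that is, a finite set of affine hyperplanes in a Euclidean space $V$ of dimension $n$. Removing the hyperplanes cuts $V$ into open convex pieces, the \emph{regions} of $\A$. Their number is denoted by $r(\A)$. The \emph{characteristic polynomial} of $\A$ is
\[
\chi_\A(t)=\sum_{\B}(-1)^{|\B|}\,t^{\dim\bigcap\B},
\]
where $\B$ runs over the subsets of $\A$ with a common point. Zaslavsky \cite{zas} proved that $r(\A)=(-1)^n\chi_\A(-1)$.

Let $\Phi$ be an irreducible reduced crystallographic root system of linear forms on $V$. Fix positive roots $\Phi^+$ with simple roots $\alpha_1,\dots,\alpha_n$, and let $W=\langle s_1,\dots,s_n\rangle$ be the Weyl group. For a finite set $S\subset\Z$, let $\A_S$ be the arrangement with hyperplanes
\[
\alpha(x)=s\qquad\text{for }\alpha\in\Phi^+,\ s\in S,
\]
and let $\Reg_S$ be its set of regions. The sets $\{0\}$, $\{1\}$, $\{0,1\}$, $\{-1,1\}$ and $\{-1,0,1\}$ give the reflection, Linial, Shi, semiorder and Catalan arrangements. The intervals $[-a,b]$ with $-1\le a\le b$ and $a+b\geq0$ give the \emph{truncated affine arrangements}.

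If $S=-S$, then $W$ permutes the hyperplanes and hence the regions. For other $S$ it does not preserve the arrangement. Even so, the regions of the Shi arrangement are known to carry an action of $W$, the parking space \cite{hai,arr}. In type $A$ there is more. Gessel noticed that the ascent--descent polynomial of labeled binary trees specializes to the region counts of all five arrangements above, and Bernardi \cite{ber} explained this by bijections. Gessel, Griffin and Tewari \cite{ggt} proved that a symmetric function refining this polynomial is Schur-positive, and used Bernardi's trees to let the symmetric group act on the Linial regions. Deshpande and Menon \cite[Section 8]{dm} proposed finding a statistic on non-nesting partitions of all types that plays the role of Gessel's.

We show that such hidden symmetry is present for every root system and for the whole class of sets singled out by Bernardi. Put
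\[
U_+=\{k\ge1\mid k\notin S\},\qquad U_-=\{k\ge0\mid -k\notin S\}.
\]

\begin{definition}[\cite{ber}]
The set $S$ is \emph{transitive} if
\[
U_++U_+\subseteq U_+,\qquad U_-+U_-\subseteq U_-,\qquad U_++U_-\subseteq U_+\cap U_-.
\]
\end{definition}

All the sets mentioned above are transitive. When $S$ is transitive, every region $R$ contains a unique alcove $A_R$ closest to the fundamental alcove (Proposition~\ref{gate}), which we call its \emph{minimal alcove}. For $K\subseteq[n]$, put
\[
W_K=\langle s_i\mid i\in K\rangle,\qquad C_K=\{x\in V\mid \alpha_i(x)>0\text{ for all }i\in K\}.
\]

\begin{theorem}\label{main}
Let $S$ be transitive.
\begin{enumerate}
\item There is a representation of $W$ in which, for every $K\subseteq[n]$, the dimension of the $W_K$-invariants is the number of regions of $\A_S$ that meet $C_K$. In particular, the representation has dimension $r(\A_S)$.
\item Suppose also that $-k\in S$ implies $k\in S$ for all $k\ge1$. If $s_iA_R$ is the minimal alcove of a region, let $s_i\cdot R$ be that region. Otherwise let $s_i\cdot R=R$. This rule defines an action of $W$ on $\Reg_S$, which affords the representation in \textup{(1)}.
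\end{enumerate}
\end{theorem}

Part (1) fails without transitivity (Example~\ref{counter}). Part (2) applies to all truncated affine arrangements, and for these the action can be determined completely. Let $Q\subseteq P$ be the coroot and coweight lattices and let $f=[P:Q]$. Let $\theta=c_1\alpha_1+\dots+c_n\alpha_n$ be the highest root and $h=1+c_1+\dots+c_n$ the Coxeter number.

\begin{theorem}\label{tori}
Let $S=[-a,b]$ with $-1\le a<b$ and $a+b\ge0$, and put $\ell=b-a$. For $e\in[0,\ell-1]^n$, put
\[
q_e=\Bigl\lfloor\frac{bh+1-c_1e_1-\dots-c_ne_n}{\ell}\Bigr\rfloor .
\]
\begin{enumerate}
\item The disjoint union of $f$ copies of $\Reg_S$ is isomorphic, as a $W$-set, to $\bigsqcup_e P/q_eQ$.
\item The number $F_d$ of regions fixed by a Coxeter element of $W_K$, where $|K|=n-d$, depends only on $d$. Moreover,
\[
\chi_{\A_S}(\ell t-1)=\sum_{d=0}^n(-1)^d\binom nd F_d\,t^{n-d}.
\]
\end{enumerate}
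\end{theorem}

Setting $t=0$ in (2) gives Zaslavsky's formula. The remaining coefficients count fixed regions of other group elements.

The representations come from a single generating function with character coefficients. Its four-variable version is the statistic asked for in \cite{dm} (Theorem~\ref{stat}), and in type $A$ it is Gessel's symmetric function (Theorem~\ref{typeA}).

Several ingredients are borrowed. Minimal alcoves go back to Shi \cite{shi87} and were used for the extended Catalan arrangements by Athanasiadis \cite{ath05}. The method of moves is Bernardi's \cite[Section 8]{ber}; see also \cite{dm}. The modules we add up are induced from Solomon's descent representations \cite{sol}. The characteristic polynomials of truncated affine arrangements are known from \cite{ps,ath04,yos,tam}, and the point count in Section~\ref{charsec} follows Yoshinaga \cite{yos}. To our knowledge, Theorems~\ref{main} and~\ref{tori} and the statistic are new, apart from the symmetric sets, the extended Shi arrangements and the type $A$ results of \cite{ggt}.

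We proceed as follows. Section~\ref{alcsec} sets up moves on alcoves, and Section~\ref{actsec} proves Theorem~\ref{main}. The statistic is studied in Section~\ref{statsec}. In Section~\ref{truncsec} we prove Theorem~\ref{tori} and take up two further questions from \cite{dm}, on the peak of the coefficients and on coboundary polynomials.

\section{Alcoves and moves}\label{alcsec}

Put $\alpha_0=-\theta$ and $c_0=1$. Let $a_0=\alpha_0+1$, and let $a_i=\alpha_i$ for $i\in[n]$. The hyperplanes $\alpha(x)=k$, for $\alpha\in\Phi$ and $k\in\Z$, cut $V$ into \emph{alcoves}. The fundamental alcove is $A_0=\{x\mid a_i(x)>0\text{ for all }i\in[0,n]\}$.

For an integer $q\geq1$, the \emph{$q$-coordinates} of $\mu\in P$ are $y_0=q+\alpha_0(\mu)$ and $y_i=\alpha_i(\mu)$ for $i\in[n]$. They identify $P$ with the set of $y\in\Z^{n+1}$ such that $\sum c_iy_i=q$. We use the following standard facts \cite[Chapter V, \S3 and Chapter VI, \S2]{bou}.

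\begin{enumerate}
\item[(F1)] Each function $\alpha+k$ is, up to sign, a non-negative integer combination of the $a_i$. For $L\subsetneq[0,n]$, the roots $\alpha_i$ with $i\in L$ form a simple system of a root subsystem $\Phi_L$, with positive roots $\Phi_L^+$ and Weyl group $W_L\subseteq W$. The non-negative combinations $\sum_{i\in L}n_ia_i$ that occur are those with $\sum n_i\alpha_i\in\Phi_L^+$.
\item[(F2)] Each $W$-orbit in $P/qQ$ is represented by exactly one $\mu$ with non-negative $q$-coordinates. Its stabilizer is $W_L$, where $L=\{i\mid y_i=0\}$.
\item[(F3)] The stabilizer $\Omega$ of $A_0$ in $W\ltimes P$ permutes the $a_i$. It acts simply transitively on the $f$ cosets of $Q$ in $P$.
\end{enumerate}

Every alcove can be written in exactly one way as $A(w,\lambda)=w(A_0-\lambda)$ with $w\in W$ and $\lambda\in Q$. If $y_0,\dots,y_n$ are the $1$-coordinates of $\lambda$, then
\[
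A(w,\lambda)=\{x\mid (w\alpha_i)(x)+y_i>0\text{ for all }i\in[0,n]\}.
\]
We write $\varepsilon_i=\sgn(w\alpha_i)$, which is $+$ or $-$ according as $w\alpha_i$ is a positive or a negative root.

A \emph{floor} of an alcove is a wall that separates it from $A_0$. A \emph{move} takes an alcove to its neighbor across a floor that is not in $\A_S$. An alcove that admits no move is called \emph{$S$-minimal}.

On $A_0$, positive roots take values in $(0,1)$. So the $i^{th}$ wall of $A(w,\lambda)$ is a floor precisely when $y_i<0$, or $y_i=0$ and $\varepsilon_i=-$. It follows that
\begin{equation}\label{move}
\text{there is a move across the $i^{th}$ wall of }A(w,\lambda)\iff -y_i\in U_{\varepsilon_i}.
\end{equation}

Transitivity will be used only through the next lemma.

\begin{lemma}\label{closure}
Let $S$ be transitive, $w\in W$ and $L\subsetneq[0,n]$. Suppose $k_i\in U_{\varepsilon_i}$ for all $i\in L$. Then $\sum n_ik_i\in U_{\sgn(w\beta)}$ for every $\beta=\sum n_i\alpha_i\in\Phi_L^+$.
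\end{lemma}

\begin{proof}
We use induction on the height of $\beta$ in $\Phi_L$. If $\beta$ is not simple, write $\beta=\gamma+\alpha_i$ with $\gamma\in\Phi_L^+$ and $i\in L$. If $w\gamma$ and $w\alpha_i$ have the same sign, then $w\beta$ has that sign too, and we use $U_\pm+U_\pm\subseteq U_\pm$. Otherwise we use $U_++U_-\subseteq U_+\cap U_-$.
\end{proof}

\begin{proposition}\label{gate}
Let $S$ be transitive. Every region $R$ of $\A_S$ contains exactly one $S$-minimal alcove $A_R$. The region $R$ meets $C_K$ if and only if $A_R\subseteq C_K$.
\end{proposition}

\begin{proof}
A move stays inside a region and removes one hyperplane from the set of those separating the alcove from $A_0$. So every sequence of moves terminates. A generic segment shows that any two alcoves in $R$ are connected by moves and their inverses. By Newman's lemma \cite{new}, it is enough to show that the alcoves obtained from $A=A(w,\lambda)$ by one move can all be taken to a common alcove by further moves.

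Let $L$ be the set of walls of $A$ across which there is a move. We have $y_i\le0$ for $i\in L$ and $\sum c_iy_i=1$, so $L\ne[0,n]$. Let $F$ be the face of $A$ cut out by these walls. By (F1), the hyperplanes through $F$ are
\[
(w\beta)(x)=-\textstyle\sum n_iy_i\qquad\text{for }\beta=\sum n_i\alpha_i\in\Phi_L^+.
\]
None of them is in $\A_S$, by \eqref{move} and Lemma~\ref{closure}. Among the alcoves around $F$, let $A'$ be the one lying on the same side as $A_0$ of all these hyperplanes. Any other alcove around $F$ has a wall through $F$ separating it from $A'$, and crossing that wall is a move. Hence all alcoves around $F$ can be taken to $A'$ by moves.

Finally, if $R$ meets $C_K$, then it contains an alcove in $C_K$. Moves take this alcove to $A_R$ without leaving $C_K$, since $A_0\subseteq C_K$. The converse is clear.
\end{proof}

\section{A Weyl group action on regions}\label{actsec}

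For $L\subsetneq[0,n]$, let $\pi_L$ be the permutation character of $W$ on $W/W_L$. For disjoint sets $I$ and $J$ with $I\cup J\ne[0,n]$, define
\begin{align*}
\psi_{I,J}&=\sum_{L\subseteq J}(-1)^{|L|}\pi_{I\cup L},\\
D(I,J)&=\{w\in W\mid \varepsilon_i=+\text{ for }i\in I,\ \varepsilon_j=-\text{ for }j\in J\}.
\end{align*}
Solomon \cite{sol} proved that, for a finite Coxeter group whose simple system is indexed by $I\sqcup J$, the sum $\sum_{L\subseteq J}(-1)^{|L|}\operatorname{Ind}_{W_{I\cup L}}^{W_{I\cup J}}1$ is the character of a left ideal of the rational group algebra. Inducing to $W$ shows that $\psi_{I,J}$ is the character of a representation.

For $\lambda\in P$ with $1$-coordinates $y_i$, let $Z(\lambda)=\{i\mid y_i\le0\}$. This is a proper subset of $[0,n]$.

\begin{lemma}\label{double}
Let $\lambda\in Q$, $L\subseteq Z(\lambda)$ and $K\subseteq[n]$. Every double coset in $W_K\backslash W/W_L$ contains exactly one $w\in D(L,\varnothing)$ such that $A(w,\lambda)\subseteq C_K$.
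\end{lemma}

\begin{proof}
Choose $x_0\in A_0$ and put $p=x_0-\lambda$, so that $wp\in A(w,\lambda)$. For $i\in L$ we have $\alpha_i(p)=a_i(x_0)-y_i>0$. Let $\sigma_i$ be the reflection in $\alpha_i$.

Choose $w$ in the double coset so that $\langle wp,x_0\rangle$ is maximal. For $k\in K$ and $i\in L$,
\begin{align*}
\langle s_kwp,x_0\rangle&=\langle wp,x_0\rangle-\alpha_k(wp)\langle\alpha_k^\vee,x_0\rangle,\\
\langle w\sigma_ip,x_0\rangle&=\langle wp,x_0\rangle-\alpha_i(p)\langle w\alpha_i^\vee,x_0\rangle.
\end{align*}
Maximality forces $\alpha_k(wp)>0$ and $w\alpha_i\in\Phi^+$. This proves existence.

For uniqueness, let $v$ be a point of the closed dominant chamber with stabilizer $W_K$. If $w\in D(L,\varnothing)$, then $\alpha_i(w^{-1}v)\ge0$ for all $i\in L$. A $W_L$-orbit contains only one point satisfying these inequalities. So the double coset determines $w^{-1}v$, and hence the coset $W_Kw$. Only one element of this coset sends $p$ into $C_K$.
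\end{proof}

Taking $K=\varnothing$, the same proof shows that $D(L,\varnothing)$ is a set of representatives for $W/W_L$, for every $L\subsetneq[0,n]$. The inner product $\langle\pi_L,\pi_K\rangle$ is the number of double cosets. So for $I\sqcup J\subseteq Z(\lambda)$, inclusion--exclusion gives
\begin{equation}\label{inv}
\langle\psi_{I,J},\pi_K\rangle=\#\{w\in D(I,J)\mid A(w,\lambda)\subseteq C_K\}.
\end{equation}

Let $S_+$ and $S_-$ be the complements of $U_+$ and $U_-$ in $\Z_{\ge0}$. Call $\lambda\in Q$ \emph{admissible} if $-y_i\in S_+\cup S_-$ for all $i\in Z(\lambda)$. There are finitely many admissible points, because their coordinates are bounded below and satisfy $\sum c_iy_i=1$. For admissible $\lambda$, put
\[
I(\lambda)=\{i\mid -y_i\in S_+\setminus S_-\},\qquad J(\lambda)=\{i\mid -y_i\in S_-\setminus S_+\},
\]
and define the character
\[
\rho_S=\sum_{\lambda\text{ admissible}}\psi_{I(\lambda),J(\lambda)}.
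\]

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{move}, the alcove $A(w,\lambda)$ is $S$-minimal if and only if $\lambda$ is admissible and $w\in D(I(\lambda),J(\lambda))$. Summing \eqref{inv} over $\lambda$ shows that $\langle\rho_S,\pi_K\rangle$ is the number of $S$-minimal alcoves in $C_K$. By Proposition~\ref{gate}, this is the number of regions meeting $C_K$. Frobenius reciprocity now gives (1).

The hypothesis in (2) says that $S_-\subseteq S_+$, so every $J(\lambda)$ is empty. Sending $R$ to $wW_{I(\lambda)}$, where $A_R=A(w,\lambda)$, is then a bijection
\begin{equation}\label{cosets}
\Reg_S\longrightarrow\bigsqcup_{\lambda\text{ admissible}}W/W_{I(\lambda)}.
\end{equation}
The right side is a $W$-set with character $\rho_S$. We check that it induces the stated rule.

For $k\in[n]$ we have $s_kA_R=A(s_kw,\lambda)$. If this alcove is $S$-minimal, then its region corresponds to the coset $s_kwW_{I(\lambda)}$. If it is not, then $s_kw\alpha_i$ is negative for some $i\in I(\lambda)$. As $w\alpha_i$ is positive, it must equal $\alpha_k$. Hence $s_kw=w\sigma_i$, and $s_k$ fixes the coset.
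\end{proof}

\begin{example}
The Linial arrangement of type $A_2$ consists of the lines $\alpha_1=1$, $\alpha_2=1$ and $\theta=1$, and has seven regions. The generator $s_1$ exchanges the bounded triangle with the region $\{\alpha_2>1,\ \theta<1\}$. The generator $s_2$ exchanges the triangle with $\{\alpha_1>1,\ \theta<1\}$. The other four regions are fixed by $W$.
\end{example}

The theorem has consequences that do not mention the action. Put $\Des(R)=\{i\in[n]\mid \alpha_i<0\text{ on }R\}$.

\begin{corollary}\label{fine}
Let $S$ be transitive.
\begin{enumerate}
\item The number of regions of $\A_S$ meeting $C_K$ depends only on the conjugacy class of $W_K$.
\item In type $A$, the sum over all regions $R$ of the fundamental quasisymmetric function indexed by $\Des(R)$ is symmetric and Schur-positive.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim holds because conjugate subgroups have the same permutation character. For the second, Proposition~\ref{gate} shows that $R$ meets $C_K$ exactly when $\Des(R)\cap K=\varnothing$. So the coefficient of the monomial quasisymmetric function indexed by $[n]\setminus K$ is $\langle\rho_S,\pi_K\rangle$. The Frobenius characteristic of $\rho_S$ has the same coefficients.
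\end{proof}

\begin{example}\label{counter}
The set $S=\{1,3,4\}$ is not transitive, and we show that Corollary~\ref{fine}(1) fails for it in type $A_3$. Let $m_i$ be the number of regions meeting $\{\alpha_i>0\}$. Let $r_{i,s}$ be the number of regions cut out by $\A_S$ on the plane $\alpha_i=s$. The hyperplanes of $\A_S$ not parallel to $\alpha_i=0$ form an $s_i$-stable set, so deletion and restriction give
\[
2m_i=r(\A_S)+r_{i,0}+\sum_{s\in S}r_{i,s}.
\]
Put $T=S\cup(S+s)$. For $i=1,2$, the plane $\alpha_i=s$ carries three families of parallel lines, of sizes $|T|$, $|T|$ and $|S|$. The triple points correspond to the pairs $(t,t')\in T^2$ with $t'-t\in S$ if $i=1$, and with $t+t'-s\in S$ if $i=2$. For $s=0,1,3,4$ there are $2,7,6,9$ such pairs in the first case and $2,8,7,9$ in the second. Each triple point lowers the number of regions by one. Hence $m_1=m_2+1$, although $s_1$ and $s_2$ are conjugate.
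\end{example}

\section{A statistic on non-nesting partitions}\label{statsec}

\subsection{A common generating function}

Take variables $x_k^+$ and $x_k^-$ for $k\ge0$, all but finitely many of which are set to zero. Define
\begin{equation}\label{Gdef}
\G_\Phi=\sum_{\lambda\in Q}\ \sum_{I\sqcup J=Z(\lambda)}\psi_{I,J}\prod_{i\in I}x^+_{-y_i}\prod_{j\in J}x^-_{-y_j}.
\end{equation}
This is a polynomial whose coefficients are characters of $W$. Expanding $\psi_{I,J}$, the inner sum becomes
\begin{equation}\label{inner}
\sum_{L\subseteq Z(\lambda)}\pi_L\prod_{i\in L}\bigl(x^+_{-y_i}-x^-_{-y_i}\bigr)\prod_{i\in Z(\lambda)\setminus L}x^-_{-y_i}.
\end{equation}

\begin{proposition}\label{closed}
Setting $x_k^\pm=1$ for $k\in S_\pm$ and $x_k^\pm=0$ otherwise turns $\G_\Phi$ into $\rho_S$. In general, with $g_\pm(z)=\frac z{1-z}+\sum_{k\ge0}x_k^\pm z^{-k}$, we have
\[
\G_\Phi=\frac1f\,[z^1]\sum_{L\subsetneq[0,n]}\pi_L\prod_{i\in L}\bigl(g_+(z^{c_i})-g_-(z^{c_i})\bigr)\prod_{i\notin L}g_-(z^{c_i}).
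\]
\end{proposition}

\begin{proof}
Under the specialization, \eqref{inner} vanishes unless $\lambda$ is admissible. In that case only the sets $L$ with $I(\lambda)\subseteq L\subseteq I(\lambda)\cup J(\lambda)$ contribute, and they add up to $\psi_{I(\lambda),J(\lambda)}$.

The expression \eqref{inner} makes sense for all $\lambda\in P$. An element of $\Omega$ permutes the $1$-coordinates, and its linear part, which lies in $W$, permutes the $\alpha_i$ in the same way. So \eqref{inner} is constant on $\Omega$-orbits. By (F3), its sum over $Q$ is $1/f$ times its sum over $P$. The latter is a sum over all $y\in\Z^{n+1}$ with $\sum c_iy_i=1$, which is what the coefficient of $z^1$ computes.
\end{proof}

\subsection{Arcs and twins}\label{twinsec}

For the rest of this section we set $x_k^\pm=0$ for $k\ge2$.

A \emph{non-nesting partition} of type $\Phi$ is an antichain $N$ in the root poset $\Phi^+$. We call its elements \emph{arcs}, and write $F(N)$ for the order filter it generates. The dominant points at which exactly the roots in $F(N)$ exceed $1$ give a region of the Catalan arrangement, and each dominant region arises once in this way \cite{shi97}. The floors of its minimal alcove $A_N$ are the hyperplanes $\beta=1$ with $\beta\in N$ \cite{ath05}. A \emph{labeled} non-nesting partition is a pair $(N,w)$ with $w\in W$. It corresponds to the Catalan region containing $wA_N$.

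\begin{definition}
A simple root $\alpha$ is a \emph{twin} of $N$ if $s_\alpha F(N)=F(N)$. The set of twins of $N$ is denoted by $\Tw(N)$.
\end{definition}

In type $A$, the root $\alpha_i$ is a twin when $i$ and $i+1$ are interchangeable in the associated unit interval order. The following lemma is a form of a result of Panyushev \cite{pan}.

\begin{lemma}\label{twin}
A simple root $\alpha$ is a twin of $N$ if and only if $\alpha=0$ is a wall of $A_N$.
\end{lemma}

\begin{proof}
The equality $s_\alpha F(N)=F(N)$ says that $A_N$ and $s_\alpha A_N$ lie in the same region of the semiorder arrangement. This certainly holds if $\alpha=0$ is a wall of $A_N$.

Conversely, suppose it holds. The alcove $A_N$ is $\{-1,1\}$-minimal, so $s_\alpha A_N$ is not, by Proposition~\ref{gate}. But $s_\alpha A_N$ is $\{-1,0,1\}$-minimal, since by \eqref{move} that condition does not depend on $w$. So it has a floor through the origin, and this floor can only be $\alpha=0$.
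\end{proof}

Let $\operatorname{arc}_\pm(N,w)$ be the number of $\beta\in N$ with $\sgn(w\beta)=\pm$. Define $\operatorname{tw}_\pm(N,w)$ in the same way using $\Tw(N)$, and put
\[
G_\Phi=\sum_{(N,w)}(x_0^+)^{\operatorname{tw}_+}(x_0^-)^{\operatorname{tw}_-}(x_1^+)^{\operatorname{arc}_+}(x_1^-)^{\operatorname{arc}_-}.
\]

\begin{theorem}\label{stat}
The polynomial $G_\Phi$ is the value of $\G_\Phi$ at the identity of $W$. It specializes to the number of regions of each of the five classical arrangements, as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & reflection & Linial & Shi & semiorder & Catalan\\
\midrule
$(x_0^+,x_0^-)$ & $(1,1)$ & $(1,0)$ & $(1,1)$ & $(1,0)$ & $(1,1)$\\
$(x_1^+,x_1^-)$ & $(0,0)$ & $(1,0)$ & $(1,0)$ & $(1,1)$ & $(1,1)$\\
\bottomrule
\end{tabular}
\end{center}
Moreover, the regions of the Linial arrangement form the $W$-set
\[
\bigsqcup_N W/\langle s_\beta\mid \beta\in N\cup\Tw(N)\rangle .
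\]
\end{theorem}

\begin{proof}
The points $\lambda$ contributing to \eqref{Gdef} are those with all $y_i\ge-1$. They index the $W$-orbits of minimal alcoves of the Catalan arrangement, and hence the non-nesting partitions. Write $A_N=A(w_N,\lambda)$. From the description of its floors and from Lemma~\ref{twin},
\[
N=\{w_N\alpha_i\mid y_i=-1\},\qquad \Tw(N)=\{w_N\alpha_i\mid y_i=0\}.
\]
By \eqref{inv} with $K=\varnothing$, the degree of $\psi_{I,J}$ is $|D(I,J)|$. Writing the elements of $W$ as $ww_N$ gives the first claim. The table follows from Proposition~\ref{closed} and Theorem~\ref{main}. For the Linial arrangement we have $I(\lambda)=Z(\lambda)$, so the last claim is \eqref{cosets}.
\end{proof}

\begin{example}
In type $B_2$, let $\alpha$ be the long and $\beta$ the short simple root. The table shows how many regions each non-nesting partition contributes.
\begin{center}
\begin{tabular}{lccccccc}
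\toprule
$N$ & $\varnothing$ & $\alpha+2\beta$ & $\alpha+\beta$ & $\alpha$ & $\beta$ & $\alpha,\beta$ & total\\
$\Tw(N)$ & $\alpha,\beta$ & $\alpha$ & $\varnothing$ & $\beta$ & $\alpha$ & $\varnothing$ & \\
\midrule
Linial & 1 & 2 & 4 & 1 & 1 & 1 & 10\\
Shi & 8 & 4 & 4 & 4 & 4 & 1 & 25\\
semiorder & 1 & 4 & 8 & 4 & 4 & 8 & 29\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\subsection{Type $A$}

Let $h_m$ denote the complete homogeneous symmetric function and put $H(z)=\sum_{m\ge0}h_mz^m$. Gessel's symmetric function $G$ enumerates binary trees labeled with positive integers. The variables $u_1,u_2$ mark weak left and right ascents, and $v_1,v_2$ mark strict left and right descents. It satisfies \cite{ggt}
\begin{equation}\label{gessel}
\frac{(1+u_1G)(1+u_2G)}{(1+v_1G)(1+v_2G)}=H\bigl((u_1u_2-v_1v_2)G+u_1+u_2-v_1-v_2\bigr).
\end{equation}

\begin{theorem}\label{typeA}
Substitute
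\[
x_1^+=u_1u_2,\quad x_0^+=u_1+u_2-u_1u_2,\quad x_1^-=v_1v_2,\quad x_0^-=v_1+v_2-v_1v_2.
\]
Then, for $m\ge2$, the Frobenius characteristic of $\G_{A_{m-1}}$ is the degree $m$ part of $G$.
\end{theorem}

\begin{proof}
Put $z=1/(1+B)$. Then
\[
g_+=\frac{(1+u_1B)(1+u_2B)}B,\qquad g_-=\frac{(1+v_1B)(1+v_2B)}B,
\]
and $\Delta(B)=g_+-g_-$ equals $(u_1u_2-v_1v_2)B+u_1+u_2-v_1-v_2$. Since $dB=-dz/z^2$, taking residues shows that $[z^1]F=[B^{-1}]F$ for every Laurent polynomial $F$ in $B$.

In type $A_{m-1}$ we have $f=m$, all $c_i$ are $1$, and the extended Dynkin diagram is an $m$-cycle. If the complement of $L$ has $k$ elements, it cuts the cycle into pieces of sizes $m_1,\dots,m_k$, and $\pi_L$ has characteristic $h_{m_1}\cdots h_{m_k}$. The sum over such $L$ is $m/k$ times the sum over all compositions of $m$ into $k$ parts. Let $G'$ be $h_1$ plus the sum of the characteristics of $\G_{A_{m-1}}$ for $m\ge2$. Proposition~\ref{closed} gives
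\[
G'=\sum_{k\ge1}\frac1k[B^{k-1}]\Psi(B)^k,\qquad \Psi(B)=(1+v_1B)(1+v_2B)\,\frac{H(\Delta(B))-1}{\Delta(B)}.
\]
By Lagrange inversion, $G'$ is the unique solution of $G'=\Psi(G')$ without constant term. We have $B\Delta(B)=(1+u_1B)(1+u_2B)-(1+v_1B)(1+v_2B)$, so this equation is equivalent to \eqref{gessel}.
\end{proof}

The substitution makes the symmetries $u_1\leftrightarrow u_2$ and $v_1\leftrightarrow v_2$ of $G$ evident. It also explains why sixth roots of unity appear in Gessel's formula for the semiorder arrangement: they are the solutions of $v_1v_2=v_1+v_2=1$.

\section{Truncated affine arrangements}\label{truncsec}

In Sections~\ref{torisec} and~\ref{charsec}, the symbols $S=[-a,b]$, $\ell$ and $q_e$ are as in Theorem~\ref{tori}, unless stated otherwise. We write $[\ell]_z=1+z+\dots+z^{\ell-1}$.

\subsection{Finite tori}\label{torisec}

\begin{proof}[Proof of Theorem~\ref{tori}\textup{(1)}]
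Here $S_-\subseteq S_+$, so for admissible $\lambda$ only the term $L=I(\lambda)$ of \eqref{inner} survives. By \eqref{cosets}, the proof of Proposition~\ref{closed} remains valid when $\pi_L$ and $\rho_S$ are replaced by the isomorphism classes of the $W$-sets $W/W_L$ and $\Reg_S$. In the same notation, (F2) says that
\[
\sum_{q\ge1}(P/qQ)\,z^q=\sum_{L\subsetneq[0,n]}(W/W_L)\prod_{i\notin L}\frac{z^{c_i}}{1-z^{c_i}}.
\]
We have $g_+=z^{-b}/(1-z)$ and $g_-=z^{-a}/(1-z)$, so
\[
g_+-g_-=z^{-b}[\ell]_z,\qquad g_-=z^{-b}[\ell]_z\,\frac{z^\ell}{1-z^\ell}.
\]
Therefore
\[
f\cdot\Reg_S=[z^{bh+1}]\ \prod_{i=0}^n[\ell]_{z^{c_i}}\sum_{q\ge1}(P/qQ)\,z^{\ell q}.
\]
Since $c_0=1$, for each $e\in[0,\ell-1]^n$ there is exactly one $e_0\in[0,\ell-1]$ such that $\ell$ divides $bh+1-\sum_{i=0}^nc_ie_i$. The quotient is $q_e$. It is positive, because $\sum c_ie_i\le(\ell-1)h\le bh$.
\end{proof}

\begin{example}
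For the Linial arrangement of type $B_2$, the numbers $q_e$ are $2,2,1,1$ and $f=2$. So its ten regions form the $W$-set $P/2Q\sqcup P/Q$.
\end{example}

\subsection{The characteristic polynomial}\label{charsec}

The \emph{coboundary polynomial} $\overline\chi_\A(q,t)$ is the sum of $q^{\dim\bigcap\B}(t-1)^{|\B|}$ over the subsets $\B$ of $\A$ with a common point. It is equivalent to the Tutte polynomial, and $\overline\chi_\A(q,0)=\chi_\A(q)$. For large primes $q$, it enumerates the points of $P/qP$ by the number of hyperplanes containing them modulo $q$ \cite{ard}. We count in $P/qQ$ instead, which covers $P/qP$ exactly $f$ times.

By (F2), each point of $P/qQ$ can be written in exactly one way as $w\mu$, where
\begin{equation}\label{param}
\text{the $q$-coordinates of $\mu$ satisfy $y_i\ge0$, and $\varepsilon_i=-$ whenever $y_i=0$.}
\end{equation}

\begin{lemma}\label{count}
Let $S$ be any subset of $[-m,m]$, let $q>mh$ be a large prime, and let $w\mu$ be as in \eqref{param}. Put $L=\{i\mid y_i\le m\}$, and put $|\beta|=\sum n_iy_i$ for $\beta=\sum n_i\alpha_i\in\Phi_L^+$. The number of hyperplanes of $\A_S$ containing $w\mu$ modulo $q$ is
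\[
\#\{\beta\in\Phi_L^+\mid \sgn(w\beta)\,|\beta|\in S\}.
\]
\end{lemma}

\begin{proof}
The set $L$ is proper because $q>mh$. The congruence $\alpha(w\mu)\equiv s\pmod q$ says that some function $\varphi=w^{-1}\alpha+jq$, with $j\in\Z$, has $\varphi(\mu)=s$. By (F1) applied to $qA_0$, exactly one of $\pm\varphi$ is a non-negative combination of the $q$-coordinates. Its value at $\mu$ is $|s|\le m$, so it involves only indices in $L$. Its linear part is thus a root $\beta\in\Phi_L^+$ with $w\beta=\pm\alpha$ and $s=\sgn(w\beta)|\beta|$. Conversely, each such $\beta$ determines $\alpha$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}\textup{(2)}]
We first count fixed regions. Let $w=s_{i_1}\cdots s_{i_j}$ be a Coxeter element of $W_K$, where $j=n-d$. For $\mu\in P$, telescoping gives
\[
\mu-w\mu=\sum_{k=1}^j\alpha_{i_k}(\mu)\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee .
\]
The vectors on the right are unitriangular with respect to the simple coroots indexed by $K$, so they are part of a basis of $Q$. Hence $w$ fixes $\mu$ modulo $qQ$ exactly when $q$ divides $\alpha_i(\mu)$ for all $i\in K$. It therefore has $fq^d$ fixed points in $P/qQ$. By part (1),
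\begin{equation}\label{Fd}
F_d=\sum_e q_e^{\,d}.
\end{equation}

Next, let $q$ be a large prime. By Lemmas~\ref{count} and~\ref{closure}, the pairs $(w,y)$ in \eqref{param} that give points on no hyperplane are exactly those with $y_i\in U_{\varepsilon_i}$ for all $i$. That is, $y_i\ge b+1$ if $\varepsilon_i=+$ and $y_i\ge a+1$ if $\varepsilon_i=-$. Let $\asc(w)$ be the sum of the $c_i$ with $\varepsilon_i=+$. Then
\[
f\chi_{\A_S}(q)=[z^{q-(a+1)h}]\ \frac{\sum_wz^{\ell\asc(w)}}{\prod_{i=0}^n(1-z^{c_i})}.
\]
Counting all points of $P/jQ$ by \eqref{param} gives
\[
\sum_{j\ge1}fj^nz^j=\frac{\sum_wz^{\asc(w)}}{\prod_{i=0}^n(1-z^{c_i})}.
\]
Replace $z$ by $z^\ell$ in this identity and substitute into the previous one. We obtain
\[
\chi_{\A_S}(q)=[z^{q-(a+1)h}]\ \prod_{i=0}^n[\ell]_{z^{c_i}}\sum_{j\ge1}j^nz^{\ell j}.
\]
Now take $q=\ell t-1$; there are infinitely many such primes by Dirichlet's theorem. Write the terms of the product as $z^{(\ell-1)h-\sum c_ie_i}$ with $e_0,\dots,e_n\in[0,\ell-1]$. Since $a+\ell=b$, such a term must be paired with the $j$ satisfying $\ell j=\ell t-(bh+1-\sum c_ie_i)$. Hence
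\begin{equation}\label{chi}
\chi_{\A_S}(\ell t-1)=\sum_e(t-q_e)^n
\end{equation}
for infinitely many $t$, and so identically. Expanding and using \eqref{Fd} completes the proof.
\end{proof}

Deshpande and Menon asked where the unimodal sequence of coefficients has its peak. Write $\chi_{\A_S}(t)=\sum_j(-1)^{n-j}\gamma_jt^j$.

\begin{corollary}
Let $\A_S$ be a truncated affine arrangement other than the reflection arrangement. Then $\gamma_1>\gamma_2>\dots>\gamma_n$. Unless $S=\{1\}$, we also have $\gamma_0>\gamma_1$.
\end{corollary}

\begin{proof}
Suppose $a<b$. By \eqref{chi}, $\gamma_j=\binom njM_{n-j}$, where $M_r$ is the mean over $e$ of $(\ell q_e-1)^r$. The numbers $\ell q_e-1$ are non-negative, so $M_r\ge M_1M_{r-1}$. Also $nM_1=\gamma_{n-1}$ is the number of hyperplanes, which is $|S|nh/2$. Hence
\[
\frac{\gamma_{j+1}}{\gamma_j}\le\frac{2(n-j)}{(j+1)|S|h}.
\]
As $h>n$, this is less than $1$ whenever $(j+1)|S|\ge2$.

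If $a=b\ge1$, all roots of $\chi_{\A_S}$ are integers greater than $bh$ \cite{ath04}. The $\gamma_j$ are the elementary symmetric functions of these roots, so $\gamma_{j+1}/\gamma_j\le(n-j)/((j+1)bh)<1$.
\end{proof}

\subsection{Coboundary polynomials}

For an order ideal $\I$ of $\Phi_L^+$, put
\[
P_\I(t)=\sum_{v\in W_L}t^{\#\{\beta\in\I\,\mid\, v\beta\notin\Phi_L^+\}}.
\]
This is the Poincar\'e polynomial of the regular semisimple Hessenberg variety of $\I$ \cite{dps}. The ideal $\I$ is determined by the non-nesting partition formed by the minimal elements of its complement.

With the notation of Lemma~\ref{count}, let $\I=\{\beta\in\Phi_L^+\mid|\beta|\le m\}$ and $O=\{i\mid y_i=0\}$. Let $W_O(t)$ be the length generating function of $W_O$.

\begin{proposition}
For large primes $q$, we have $\overline\chi_{\A_S}(q,t)=\frac1f\sum_\mu E_\mu(t)$. The sum is over all $\mu\in P$ with non-negative $q$-coordinates, and
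\[
E_\mu(t)=\begin{cases}
[W:W_O]\,t^{|\I|}&\text{if }S=[-m,m],\\
[W:W_L]\,P_\I(t)/W_O(t)&\text{if }S=[1,m],\\
[W:W_L]\,t^{|\Phi_O^+|}P_\I(t)/W_O(t)&\text{if }S=\{0,1\}\text{ and }m=1.
\end{cases}
\]
\end{proposition}

\begin{proof}
The first case is immediate from Lemma~\ref{count}. In the second, the lemma gives $E_\mu=\sum t^{d(w)}$, summed over the representatives of $W/W_O$ in \eqref{param}, where $d(w)$ counts the $\beta\in\I\setminus\Phi_O^+$ with $w\beta\in\Phi^+$. The set $\I\setminus\Phi_O^+$ is stable under $W_O$, so $d$ is constant on cosets. Hence
\[
W_O(t)\,E_\mu(t)=\sum_{w\in W}t^{\#\{\beta\in\I\,\mid\, w\beta\in\Phi^+\}}=[W:W_L]\,P_\I(t).
\]
For the last equality, write $w=w'v$ with $v\in W_L$ and $w'\Phi_L^+\subseteq-\Phi^+$. In the third case, each root of $\Phi_O^+$ contributes one further hyperplane.
\end{proof}

Note that $E_\mu$ depends only on $L$ and on the coordinates indexed by $L$. So only finitely many different summands occur, whatever the value of $q$.

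\section{Concluding remarks}

Our results do not settle the problem, posed in \cite{dm}, of extending all of Bernardi's theory to arbitrary deformations. Example~\ref{counter} shows that the symmetry studied here does not survive in that generality. It would be interesting to describe all sets $S$ for which Corollary~\ref{fine}(1) holds in every rank. They include the symmetric sets as well as the transitive ones.

One feature of Gessel's function is special to type $A$. There, the substitution of Theorem~\ref{typeA} produces a homogeneous polynomial. In type $B_2$ it does not: when $v_1=u_1$ and $v_2=u_2$, the table in Section~\ref{twinsec} gives
\[
G_{B_2}=8\bigl((u_1+u_2)^2+u_1u_2(1+u_1+u_2-u_1u_2)\bigr).
\]
So arcs and twins, rather than left and right edges, seem to be the right variables in general.

Finally, Postnikov and Stanley \cite{ps} conjectured that for $a<b$ all roots of $\chi_{\A_S}$ have the same real part. This is now a theorem \cite{tam}, whose proof uses the classification of root systems. By Theorem~\ref{tori}, it is a statement about the numbers of regions fixed by parabolic Coxeter elements. We do not know whether the action of $W$ can be used to prove it uniformly.

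\end{document}
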